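# Clique number of random scale-free network ensembles: limit law and dependence on the cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest clique of random scale-free networks with exponent $\gamma<3$. In the hidden variable ensemble, with the cutoff at relative distance $\epsilon$ from its maximal value, we find exactly when the clique number is concentrated on two values. For $2<\gamma<3$ this happens if and only if $\epsilon\gg N^{-(3-\gamma)/6}(\log N)^{1/3}$. Across the threshold the clique number is the integer part of an explicit, asymptotically Gaussian variable, and at $\epsilon=0$ its standard deviation has order $N^{(3-\gamma)/8}$. In the Molloy–Reed ensemble of simple graphs we find the leading asymptotics for every cutoff of order at least $\sqrt N$. Without a cutoff, the clique number divided by $N^{(3-\gamma)/(1+\gamma)}$ converges to a constant. The same proof closes a logarithmic gap left by Janson, Łuczak and Norros.

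---

Many real networks have a degree distribution close to a power law $k^{-\gamma}$. When $\gamma<3$ the hubs of such a network are densely linked, even if the average degree is finite. A basic measure of this dense core is the clique number $c_{max}$, the largest number of nodes that are all linked to one another.

The benchmark is the Erdős–Rényi graph on $n$ nodes in which each link is *missing* with probability $p$. For fixed $p$ one has $c_{max}\sim 2\log n/|\log(1-p)|$ with probability tending to one (whp) [1]. Frieze [2] proved that for every $\zeta>0$ there is $d_\zeta$ such that, if $p\to0$ and $np\ge d_\zeta$, then whp
$$
\Big|c_{max}-\frac2p\big(\log np-\log\log np+1-\log 2\big)\Big|\le\frac{\zeta}{p}. \tag{1}
$$

Bianconi and Marsili [3] found that $c_{max}$ diverges in scale-free ensembles with $\gamma<3$. For the cutoff $(1-\epsilon)\sqrt{\langle q\rangle N}$ they obtained an upper bound $\bar c$, and at $\epsilon=0$ a lower bound of order $\bar c^{2/3}$. They concluded that the fluctuations are small for fixed $\epsilon>0$ and may be large at $\epsilon=0$.

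Both ends were later sharpened in closely related models. Bogerd, Castro and van der Hofstad [4] proved concentration on two values when the linking probabilities stay away from one. McKinley [5] found the order of $c_{max}$ for graphons that reach one. Janson, Łuczak and Norros [6] found sharp asymptotics for two ensembles without cutoff. For the linking probability $\lambda/(1+\lambda)$, which is the one tied to uniform simple graphs, their bounds differ by a power of $\log N$.

In this paper we first locate the transition between small and large fluctuations in the hidden variable ensemble and compute the law of $c_{max}$ across it (Results 1 and 2, Table 1). Up to logarithms, it occurs at the clique size given by the lower bound of [3] for $\epsilon=0$. The analogous transition in Erdős–Rényi graphs was studied by Bohman and Hofstad [7] and by Chen and Guo [8]. There it is driven by the number of links, while here it is driven by the hidden variables. We then obtain the sharp asymptotics of $c_{max}$ for simple graphs in the Molloy–Reed ensemble, and close the gap in [6] (Result 3).

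Throughout, $C$ denotes a constant that may change from line to line. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants, and $f\sim g$ if $f/g\to1$.

## 1. Hidden variable ensemble

Fix $1<\gamma<3$, $m>0$ and $\epsilon_0<1$, and let $\epsilon=\epsilon(N)\in[0,\epsilon_0]$. The $N$ nodes receive independent hidden variables with density $\rho_0q^{-\gamma}$ on $[m,Q]$, where $Q=(1-\epsilon)\sqrt{\langle q\rangle N}$. Pairs are linked independently with probability $q_iq_j/(\langle q\rangle N)$. Put
$$
\delta=-\log(1-\epsilon),\qquad x_i=\log(Q/q_i),\qquad M=N\rho_0Q^{1-\gamma},\qquad L=\log M .
$$
The linking probability becomes $e^{-2\delta-x_i-x_j}$, and the mean number of nodes with $x_i\in dx$ is $Me^{(\gamma-1)x}dx$. The order of $M$ is $N^{(3-\gamma)/2}$ for $\gamma>2$, $(N/\log N)^{1/2}$ for $\gamma=2$, and $N^{1/\gamma}$ for $\gamma<2$.

### 1.1 Average number of cliques

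Write $X_S=\sum_{i\in S}x_i$ and $W(s)=\sum_ie^{-sx_i}$. Given the hidden variables, a set $S$ of $c$ nodes is a clique with probability $e^{-c(c-1)\delta-(c-1)X_S}$. Moreover
$$
\langle W(s)\rangle=\frac{M}{s-\gamma+1}\big(1-(m/Q)^{s-\gamma+1}\big).
$$
Hence, for $c\ge6$, the number $N_c$ of cliques of size $c$ satisfies
$$
\langle N_c\rangle\le e^{\Phi(c)},\qquad \Phi(c)=c\log\frac{M}{c-\gamma}-\log\Gamma(c+1)-c(c-1)\delta . \tag{2}
$$
The function $\Phi$ is concave on $[6,\infty)$ and for large $N$ has one zero $\bar c$ there. Define
$$
\ell=\bar c\delta+2,\qquad R=\frac{\bar c^{3}}{M},\qquad \sigma^2=\frac{R}{2\ell^2},\qquad 
\kappa=\bar c-\Big(e^{-3}+\frac1{4\ell}\Big)R. \tag{3}
$$
Stirling's formula gives $L/C\le\bar c\le C\sqrt M$, $\delta=O(L/\bar c)$ and
$$
\bar c\delta=\log\frac{eM}{\bar c^2}+O(L/\bar c),\qquad \Phi'(\bar c)=-\ell+O(L/\bar c)\le-1 . \tag{4}
$$
In particular $e^\ell\asymp M/\bar c^2$. If $M\delta^2=O(1)$ then $\bar c\asymp\sqrt M$. If $M\delta^2\to\infty$ then
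$$
\bar c\sim\frac{\log(M\delta^2)}{\delta},\qquad \sigma^2\sim\frac{\log(M\delta^2)}{2M\delta^3}. \tag{5}
$$

Until the end of Section 1.3 we assume, for some fixed $\eta>0$,
$$
\epsilon\ge M^{-2/5+\eta}. \tag{6}
$$
Then $\ell\asymp L$ and $R^2/\bar c\le M^{-4\eta}$. Let $\tau=L\sqrt{\bar c/M}$. We use repeatedly that each of
$$
R^2/\bar c,\qquad R/\bar c=\bar c^2/M,\qquad R\tau,\qquad \tau\sqrt{\bar c}
$$
is at most a negative power of $M$.

Let $s\in[\bar c/2,3\bar c]$. Both $W(s)$ and $-sW'(s)$ are sums of independent terms in $[0,1]$, with mean of order $M/\bar c$. By the Chernoff bound, a relative deviation $\tau$ has probability at most $2e^{-L^2/C}$. We apply this on a grid of mesh $\tau\bar c$ and use the monotonicity of $W$ and $W'$. Whp, uniformly in $s$,
$$
W(s)=\frac{M(1+O(\tau))}{s-\gamma+1},\qquad -W'(s)=\frac{M(1+O(\tau))}{(s-\gamma+1)^2}. \tag{7}
$$
The function $h(s)=\log[(s-\gamma+1)W(s)/M]$ then satisfies $h=O(\tau)$ and $h'=O(\tau/\bar c)$.

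The randomness of the clique number will be carried by
$$
\xi=\frac{\bar c}{\ell}\,h(\bar c-1)=\frac{\bar c}{\ell}\log\Big[\frac{\bar c-\gamma}{M}\sum_i\Big(\frac{q_i}{Q}\Big)^{\bar c-1}\Big]. \tag{8}
$$
The variance of $W(\bar c-1)$ is asymptotic to $M/(2\bar c)$, which diverges. The central limit theorem therefore shows that $\xi/\sigma$ tends in law to a standard normal variable $Z$.

We now condition on hidden variables satisfying (7), so that $\xi=O(\sqrt R)$. We consider integers $c$ with $|c-\bar c|\le C(1+R)$, and all estimates are uniform in this window. In it $c\sim\bar c$ and $e^{-c\delta}\asymp c^2/M$.

Let $\nu_c$ be the conditional mean of $N_c$, and write the probability that $S$ is a clique as $\nu_c\,\mu(S)$. Thus $\mu$ is the probability measure on $c$-sets proportional to $e^{-(c-1)X_S}$. Appendix A shows that
$$
\log\nu_c=\Phi(c)+c\,h(c-1)-R/4+o(1), \tag{9}
$$
$$
\mu(S\supseteq I)\le\prod_{i\in I}\frac{2c\,e^{-(c-1)x_i}}{W(c-1)}\quad\text{for every set }I. \tag{10}
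$$
Since $\Phi''=O(L/\bar c)$ in the window, (4) and (9) give
$$
\log\nu_c=\ell(\bar c+\xi-c)-R/4+o(L). \tag{11}
$$

### 1.2 Average number of stable cliques

When $R$ is large, cliques come in clusters related by exchanges of single nodes, and (11) overestimates $c_{max}$. Bohman and Hofstad [7] overcame this in Erdős–Rényi graphs by counting augmented independent sets. We use a variant of their idea, which selects a representative by random marks.

Give each node an independent uniform mark $t_i\in[0,1]$. We use three terms.

- A node $v\notin S$ *can replace* $u\in S$ if $u$ is its only non-neighbour in $S$.
- The node $v$ *blocks* $S$ if it is linked to all of $S$, or can replace some $u$ with $t_v<t_u$.
- A clique is *stable* if no node blocks it.

The maximum clique with the least total mark is always stable.

Given the marks in $S$, the outside nodes block $S$ independently of each other and of the links inside $S$. They do so with probabilities
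$$
b_v=e^{-2c\delta-X_S-cx_v}\Big[1+\sum_{u\in S}t_u\big(e^{2\delta+x_u+x_v}-1\big)\Big]. \tag{12}
$$
Put $T=\sum_{u\in S}t_u$, $V=\sum_{u\in S}(t_u-\frac12)x_u$ and $D=|X_S-1|+|T/c-\frac12|+|V|$. Appendix A shows that, averaging over $\mu$ and the marks,
$$
\big\langle e^{\sqrt c\,D/3}\big\rangle_\mu=O(1). \tag{13}
$$
By (4),
$$
\Lambda:=\frac Mc\,e^{-2c\delta-1}(c\delta+2)=e^{-3}\ell R+o(1).
$$

Let $F\supseteq S$ have at most $2c$ nodes. Removing $F$ changes the sums in (7) by a relative amount $O(c^2/M)$. Using $e^z-1\ge z$ in (12), we get for all $S$ and all marks
$$
\sum_{v\notin F}b_v\ge e^{-2c\delta-X_S}\sum_{v\notin F}e^{-cx_v}\Big(1+2\delta T+\frac{X_S}2+V+Tx_v\Big)\ge\Lambda(1-CD)-o(1). \tag{14}
$$
Indeed, for $D\le1$ the middle expression is $\Lambda[1+O(D+\tau+1/c+c^2/M)]$, and for $D>1$ the bound is trivial.

Since $\Lambda/\sqrt c\to0$, Eq. (13) and Jensen's inequality give $\langle e^{C\Lambda D}\rangle_\mu\to1$. The mean number of stable $c$-cliques is therefore at most $(1+o(1))\nu_ce^{-\Lambda}$, where by (11)
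$$
\log(\nu_ce^{-\Lambda})=\ell(\kappa+\xi-c)+o(L). \tag{15}
$$
Fix $\zeta\in(0,1)$. By (11), whp there is no clique of size $\lfloor\bar c+\xi\rfloor+2$. Summing the geometric bound given by (15), whp there is no stable clique with size between $\kappa+\xi+\zeta$ and that value. Hence whp
$$
c_{max}\le\kappa+\xi+\zeta. \tag{16}
$$

For the lower bound, call a marked set *typical* if $D\le c^{-1/2}\log c$ and all its nodes have $x_u\le y:=6c^{-1}\log c$. By (13), the first condition fails with probability $o(1)$. By (10), the second fails with probability at most
$$
2c\,e^{-cy/3}\,W(2c/3-1)/W(c-1)=O(1/c).
$$

For a typical set, the remainders $e^z-1-z\le z^2e^z$ dropped in (14) total $O(L^2R/c)$. Therefore
$$
\sum_{v\notin F}b_v=\Lambda+o(1). \tag{17}
$$
Also, $v$ can replace a given $u$ with probability $r_{uv}=O(Lc^{-1}e^{-2c\delta-2cx_v/3})$. It follows that $\max_vb_v=O(Lc^4/M^2)$ and $\sum_v b_v^2\to0$. So a typical clique is stable with probability $e^{-\Lambda+o(1)}$.

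Given stability, the outside nodes are still independent. The probability that some member can be replaced by two different nodes is then at most $2\sum_u(\sum_vr_{uv})^2=O(L^2R^2/c)$, which tends to zero.

Let $Y$ count the typical stable $c$-cliques in which no member has two replacements. We have shown
$$
\langle Y\rangle\sim\nu_ce^{-\Lambda}. \tag{18}
$$

### 1.3 Second moment of the number of stable cliques

We split the pairs $S,S'$ contributing to $\langle Y^2\rangle$ according to their overlap $I=S\cap S'$, of size $j$.

**Overlap $j\le c/2$.** A node $v\notin S\cup S'$ that blocks both sets has at most two non-neighbours in their union. This has probability at most
$$
e^{-(2c-j)(2\delta+x_v)}\big[1+2c(e^{2\delta+y+x_v}-1)\big]^2 .
$$
The sum over $v$ is $O(L^2e^{-3c\delta}M/c)=O(L^2R^2/c)=o(1)$. By (17), the probability that no node outside $S\cup S'$ blocks either set is at most $e^{-2\Lambda+o(1)}$.

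Independently of this, both sets are cliques with probability
$$
\nu_c^2\,\mu(S)\mu(S')\,e^{j(j-1)\delta+(j-1)X_I}.
$$
For $j\le\max(1,M^\eta R)$ the exponent is $o(1)$, because $X_I\le jy$ and $\delta+y=O(L/c)$. These overlaps contribute at most $(1+o(1))\langle Y\rangle^2$ in total.

For larger $j$ we use $X_I\le2$. By (10),
$$
\sum_{|I|=j}\mu(S\supseteq I)^2\le\frac1{j!}\Big(\frac{4c^2W(2c-2)}{W(c-1)^2}\Big)^j\le\Big(\frac{CR}{j}\Big)^j .
$$
The contribution of overlap $j$ is thus at most $\langle Y\rangle^2(CRe^{j\delta}/j)^j$. The base of this power is $O(M^{-\eta})$ if $j\le1/\delta$. It is $O(L\sqrt{R/c})$ if $1/\delta<j\le c/2$, because $e^{c\delta/2}\asymp\sqrt{c/R}$. These contributions sum to $o(\langle Y\rangle^2)$.

**Overlap $j=c-i$ with $1\le i<c/2$.** Consider the bipartite graph of *missing* links between $S\setminus S'$ and $S'\setminus S$. If both sets are counted by $Y$, this graph has no small components:

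- An isolated node would extend one of the two cliques.
- In a component of two nodes, the one with the lower mark would block the clique containing the other.
- In a component of three nodes, the central node would have two replacements.

There are therefore at most $i/2$ components, and at least $3i/2$ missing links. Each link is missing with probability at most $p=2\delta+2y=O(L/c)$. A union bound over sets of $\lceil3i/2\rceil$ pairs bounds the probability of this event by $\min(1,2ip)^{3i/2}$.

Three further events are needed, which involve disjoint sets of pairs.

- The set $S$ is a clique, with probability $\nu_c\mu(S)$.
- No node outside $S\cup S'$ blocks $S$, with probability at most $e^{-\Lambda+o(1)}$.
- All links of $S'$ that touch $S'\setminus S$ are present, with probability at most $e^{-i(2c-i-1)\delta-(c-1)X_{S'\setminus S}}$.

We sum over $S'$ and $S$ and use $W(c-1)e^{-2c\delta}=O(R)$. The contribution is at most
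$$
\langle Y\rangle\Big[\frac{CcRe^{i\delta}}{i^2}\min(1,2ip)^{3/2}\Big]^i .
$$
The bracket is $O(L^{3/2}R/\sqrt c)$ for $i\le1/\delta$, and $O(L^2\sqrt{R/c})$ for $1/\delta<i<c/2$. These contributions sum to $o(\langle Y\rangle)$.

Adding the diagonal $S=S'$ gives $\langle Y^2\rangle\le(1+o(1))(\langle Y\rangle^2+\langle Y\rangle)$. For $c=\lfloor\kappa+\xi-\zeta\rfloor$, Eqs. (15) and (18) give $\langle Y\rangle\to\infty$. Hence $P(Y>0)\ge\langle Y\rangle^2/\langle Y^2\rangle\to1$. Together with (16) this proves the following.

**Result 1.** *Let $1<\gamma<3$ and $M^{-2/5+\eta}\le\epsilon\le\epsilon_0$. Define $\kappa,\sigma,\xi$ by (3) and (8). For every $\zeta>0$, whp*
$$
\lfloor\kappa+\xi-\zeta\rfloor\le c_{max}\le\lfloor\kappa+\xi+\zeta\rfloor ,
$$
*and $\xi/\sigma$ is asymptotically standard normal. If $\sigma\to0$, the clique number is concentrated on two deterministic consecutive values. If $\sigma$ is bounded away from zero, then uniformly over integers $c$*
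$$
P(c_{max}\ge c)=P(\kappa+\sigma Z\ge c)+o(1).
$$

### 1.4 Cliques passing through a node

We now drop (6) and bound $P(c_{max}=c)$ for all $\epsilon\in[0,\epsilon_0]$. The idea is that the neighbourhood of a new hub is a slightly thinned copy of the network. A value of $c_{max}$ that survives the thinning is therefore likely to increase when the hub is added. Chen and Guo [8] also adjoin new nodes in their bound for Erdős–Rényi graphs, where the purpose is to count clusters.

Our aim is a bound $C/\sigma$, so we may assume $\sigma\ge1$. Then $\bar c\ge M^{1/3}$. Note also that $\sigma=O(\sqrt{\bar c})$.

**Variance.** Let each node $i$ accept every other node independently with probability $e^{-\delta-x_i}$, and link the pairs that accept each other. This builds the network from independent data attached to the nodes. Deleting a node lowers $c_{max}$ by at most one, and at most $c_{max}$ nodes have this effect. The Efron–Stein inequality, (2) and (4) give
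$$
\operatorname{Var}c_{max}\le\langle c_{max}\rangle\le\bar c+O(1). \tag{19}
$$

**Rough location.** Whp at least $n=\lceil M/2\bar c\rceil$ nodes have $x_i\le1/\bar c$. Links between them are missing with probability at most $p=2(\ell+C_0)/\bar c$, and $np\asymp(\ell+C_0)e^\ell$. For a large constant $C_0$, Eq. (1) gives whp
$$
c_{max}\ge\frac{\bar c\,\max(1,\ell-C)}{\ell+C_0}\ge\frac{\bar c\,\ell}{\ell+C_1}
$$
for some constant $C_1$. Put $c_0=\bar c\ell/(\ell+2C_1)$. By (19) and Chebyshev's inequality, $P(c_{max}<c_0)=O(\ell^2/\bar c)=O(1/\sigma)$.

For $c\ge c_0$ we have $Me^{-c\delta}/c^2=O(1)$. So, for a large constant $C_2$, the mean number of $c$-cliques with $X_S>C_2$ is at most
$$
e^{-c(c-1)\delta-(c-1)C_2/2}\,\big\langle W(\tfrac{c-1}2)\big\rangle^c/c!\le2^{-c}.
$$
Call the network $G$ *good* if $c_0\le c_{max}\le2\bar c$ and every maximum clique has $X_S\le C_2$. It is good with probability $1-O(1/\sigma)$.

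**Thinning and adding a hub.** Call a node a *hub* if $x_i\le z:=4C_2/\bar c$, and now put $p=2\delta+2z\asymp\ell/\bar c$. Obtain $G^-$ from $G$ by deleting each hub independently with probability $p$. Obtain $G^+$ from $G$ by adding a node $v$ conditioned to be a hub. A link from $v$ to a hub is missing with probability at most $p$. We can therefore couple the two constructions so that $v$ is linked to every hub of $G^-$.

Fix $c\in[c_0,2\bar c]$. Suppose that $G$ is good and that $G$ and $G^-$ both have clique number $c$. A $c$-clique of $G^-$ contains at most $C_2/z=\bar c/4$ non-hubs. The node $v$ is linked to all of them with conditional probability at least
$$
e^{-(2\delta+z)\bar c/4-C_2}\ge e^{-\ell/2-2C_2}.
$$
In that case $G^+$ has a clique of size $c+1$. Since $G^-\subseteq G\subseteq G^+$, we obtain
$$
P(c_{max}=c)\le \frac C\sigma+P_-+Ce^{\ell/2}P_+, \tag{20}
$$
where
$$
P_-=P(c_{max}(G)\ge c)-P(c_{max}(G^-)\ge c),\qquad P_+=P(c_{max}(G^+)>c)-P(c_{max}(G)>c).
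$$

Let $f_c(n,n')$ be the probability that a network with $n$ hubs and $n'$ other nodes contains a $c$-clique. Deleting a random non-hub shows that
$$
0\le f_c(n,n'+1)-f_c(n,n')\le c/(n'+1). \tag{21}
$$
The number $n$ of hubs of $G$ is binomial with mean $\lambda\asymp M/\bar c$, and it exceeds $N/2$ with exponentially small probability. The number of hubs of $G^-$ is binomial with mean $(1-p)\lambda$. By Pinsker's inequality these two laws are at total variation distance $O(p\sqrt\lambda)$. The laws of $n$ and $n+1$ are at distance $O(\lambda^{-1/2})$.

Using (21) to restore the total number of nodes to $N$, we find
$$
P_-=O\big(p\sqrt\lambda+\bar c\lambda p/N\big)=O(1/\sigma),\qquad P_+=O\big(\lambda^{-1/2}+\bar c/N\big)=O(\lambda^{-1/2}).
$$
Finally $e^{\ell/2}\lambda^{-1/2}\asymp\bar c^{-1/2}=O(1/\sigma)$, so the right side of (20) is $O(1/\sigma)$. When $\sigma\to\infty$, this forces the variance to be at least of order $\sigma^2$. For $\epsilon=O(M^{-1/2})$ we have $\sigma^2\asymp\bar c\asymp\sqrt M$, which matches (19).

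**Result 2.** *For $1<\gamma<3$ and all $0\le\epsilon\le\epsilon_0$,*
$$
\max_cP(c_{max}=c)\le C/\sigma .
$$
*If $\epsilon=O(M^{-1/2})$, then $\operatorname{Var}c_{max}\asymp\sqrt M$.*

Put $\epsilon_c=(\log M/M)^{1/3}$. By (5), $\sigma\to0$ exactly when $\epsilon/\epsilon_c\to\infty$. Otherwise, along a subsequence, $\sigma$ tends to a positive constant or to infinity. Result 1 applies in the first case and Result 2 in the second. In both cases no set of bounded size carries probability tending to one.

Consequently **the clique number is concentrated on two values if and only if $\epsilon/\epsilon_c\to\infty$.**

| Cutoff | Law of $c_{max}$ |
|---|---|
| $\epsilon\gg\epsilon_c$ | at most two values, whp |
| $\epsilon\sim a\,\epsilon_c$, $0<a<\infty$ | $\lfloor\kappa+\sigma Z\rfloor$ with $\sigma^2\to1/(6a^3)$ |
| $M^{-2/5+\eta}\le\epsilon\ll\epsilon_c$ | $(c_{max}-\kappa)/\sigma\to Z$ |
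| $0\le\epsilon\ll\epsilon_c$ | every value has probability $O(1/\sigma)\to0$ |
| $\epsilon=O(M^{-1/2})$ | standard deviation $\asymp M^{1/4}$ |

*Table 1. The clique number in the hidden variable ensemble, for $1<\gamma<3$.*

## 2. Molloy–Reed ensemble

Let $2<\gamma<3$ and let $m\ge1$ be an integer. Draw independent degrees from $P(k)=P_0k^{-\gamma}$, $m\le k\le K$, conditioned to have an even sum. This condition has probability tending to $1/2$, so it does not affect statements that hold whp. We assume $K\ge a\sqrt N$ for a fixed $a>0$, and allow $K=\infty$.

Given the degrees, the network is the random matching of [9] conditioned to be simple. Equivalently, it is a uniform simple graph with these degrees. Define
$$
H=\langle k\rangle N,\qquad K_*=(P_0NH)^{1/(\gamma+1)},\qquad n_*=\frac{K_*^2}{H}=P_0NK_*^{1-\gamma}\asymp N^{\frac{3-\gamma}{1+\gamma}} .
$$

Let $\Delta$ be the largest degree, and $J$ the sum of the $\Delta+\lceil\sqrt N\rceil$ largest degrees. The moment $\langle k^{\gamma/2}\rangle$ is bounded. The law of large numbers and the inequalities of Markov and Hölder therefore give, whp, $\sum_ik_i\sim H$ and $J=o(N)$. We condition on such degrees. They are realized by a simple graph: the $r$-th Erdős–Gallai inequality follows from $J\le N-r$ if $r\le\Delta$, and from $r\Delta\le r(r-1)$ otherwise.

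**Comparison with independent links.** We use a switching argument, as in Gao and Ohapkin [10]. Take a set $U$ of at most $\sqrt N$ nodes and $u,v\in U$. Condition on the state of all pairs inside $U$ except $uv$. A switching replaces two links $uv,ij$, with $i,j\notin U$, by two previously missing links $ui,vj$.

A graph containing $uv$ admits between $\sum_ik_i-2J$ and $\sum_ik_i$ switchings. A graph without $uv$ admits at most $k_uk_v$ inverse switchings. If $k_u,k_v\ge|U|$, it admits at least $(k_u-|U|)(k_v-|U|)-2J$ of them.

By double counting, the conditional odds of the link $uv$ are at most $(1+o(1))k_uk_v/H$. They are asymptotic to $k_uk_v/H$ when $|U|=o(\sqrt N)$ and both degrees are at least a fixed multiple of $\sqrt N$. Whp only $O(N^{(3-\gamma)/2})=o(\sqrt N)$ nodes have such degrees.

Reveal the pairs of $U$ one at a time. For suitable $H^\pm\sim H$ and $p^\pm_{uv}=k_uk_v/(H^\mp+k_uk_v)$, we obtain two facts.

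- (i) A set of at most $\sqrt N$ nodes is a clique with probability at most $\prod p^+_{uv}$.
- (ii) The subgraph on the nodes of degree at least a fixed multiple of $\sqrt N$ can be coupled to lie between two graphs with independent links, of probabilities $p^-_{uv}$ and $p^+_{uv}$.

**Cliques of nodes with degree at most $z$.** Let $a\sqrt N\le z\le\min(K,K_*)$ and put $\psi=\log(1+H^-/z^2)$, which is bounded. The function $s\mapsto\log(1+e^sH^-/z^2)$ is convex, so it lies above its tangent at $s=0$. For $k_u,k_v\le z$ this gives
$$
p^+_{uv}\le e^{-\psi}\,(k_uk_v/z^2)^{1-e^{-\psi}} .
$$
By the Chernoff bound, whp $\sum_{k_i\le z}(k_i/z)^2\le CNz^{1-\gamma}$. Suppose that $(c-1)(1-e^{-\psi})\ge2$ and $c\le\sqrt N$. By (i), the mean number of $c$-cliques among these nodes is at most
$$
\Big(\frac{CNz^{1-\gamma}}{c}\,e^{-c\psi/2}\Big)^c\le\Big(C\,(K_*/z)^{\gamma+1}e^{-c\psi/2}\Big)^c .
$$
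Consequently their clique number is whp at most
$$
\frac2\psi\Big[(\gamma+1)\log\frac{K_*}{z}+C\Big], \tag{22}
$$
a quantity that diverges and is $O(n_*)$. There are now two regimes.

**Networks with $K\ll K_*$.** The upper bound is (22) with $z=K$. For the lower bound, keep the $n\asymp NK^{1-\gamma}$ nodes of degree at least $(1-\zeta)K$. By (ii), they contain an Erdős–Rényi graph whose links are missing with probability
$$
p=\frac{H^+}{H^++(1-\zeta)^2K^2}.
$$
Here $p$ stays away from one, and $np\asymp(K_*/K)^{\gamma+1}\to\infty$. By [1] and (1), applied along subsequences, this graph has clique number asymptotic to $2\log(np)/|\log(1-p)|$. Letting $\zeta\to0$ matches (22).

**Networks with $K_*/K\to w_0<\infty$.** Put $w_i=K_*/k_i$ and fix $w_1>\max(1,w_0)$. The counting measure of the values $w_i\le w_1$, divided by $n_*$, converges in probability to $w^{\gamma-2}dw$ on $[w_0,w_1]$. In both comparison graphs of (ii), links between these nodes are missing with probability $(1+o(1))w_iw_j/n_*$.

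Appendix B shows that the clique number of such a graph, divided by $n_*$, converges in probability to a constant $g_\gamma(w_0,w_1)>0$. By (22) with $z=K_*/w_1$, the remaining nodes add at most $Cn_*(1+\log w_1)/w_1^2$. Hence $g_\gamma(w_0,w_1)$ increases to a finite limit $g_\gamma(w_0)$ as $w_1\to\infty$, and $c_{max}/n_*$ has the same limit.

**Result 3.** *Consider the simple Molloy–Reed ensemble with $2<\gamma<3$ and $K\ge a\sqrt N$. If $K/K_*\to0$, then whp*
$$
c_{max}\sim\frac{2(\gamma+1)\log(K_*/K)}{\log(1+\langle k\rangle N/K^2)} .
$$
*If $K_*/K\to w_0\in[0,\infty)$, then $c_{max}/n_*$ converges in probability to $g_\gamma(w_0)\in(0,\infty)$.*

At $K=\sqrt{\langle k\rangle N}$ this gives $c_{max}\sim(3-\gamma)\log_2N$. The hidden variable ensemble with the same cutoff has cliques of order $N^{(3-\gamma)/4}$. The agreement between the two ensembles suggested in [3] therefore fails, at this cutoff, for the clique number of simple graphs.

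Only the derivation of (i) and (ii) used $\gamma>2$. Both hold trivially, for sets of any size, when the $k_i$ are hidden variables and the links are independent with probability $k_ik_j/(H+k_ik_j)$, where $H\propto N$. For that ensemble, with $1<\gamma<3$ and no cutoff, Ref. [6] gives
$$
n_*/C\le c_{max}\le Cn_*(\log N)^{(\gamma-1)/(\gamma+1)} .
$$
Our argument shows that $c_{max}/n_*\to g_\gamma(0)$ in probability, so the logarithm is absent.

## 3. Conclusions

In the hidden variable ensemble, the small and large fluctuations anticipated by Bianconi and Marsili are separated by $\epsilon_c=(\log M/M)^{1/3}$. In a polynomially wide range around this threshold, a single sum over the hidden variables determines the clique number to within one unit. In the Molloy–Reed ensemble of simple graphs, the clique number is logarithmic at the structural cutoff. It reaches its final order $N^{(3-\gamma)/(1+\gamma)}$ when the cutoff is of order $N^{2/(\gamma+1)}$.

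We have not identified the limit law for $\epsilon\le M^{-2/5+o(1)}$, nor the leading constant of $c_{max}$ for $\epsilon=O(M^{-1/2})$. The constant $g_\gamma$ is obtained as a limit, and we have no closed form for it.

## Appendix A. Calculation of the clique weights at fixed hidden variables

Take $s\in[\bar c/2,3\bar c/2]$. Put $a_i=e^{-sx_i}$, $W=W(s)$ and $\beta=\max_ia_i/W=O(c/M)$, so that $c\beta\to0$. Let $e_j$ be the $j$-th elementary symmetric polynomial of the $a_i$, and $e_j^{(i)}$ the same polynomial with $a_i$ omitted. Then
$$
(j+1)e_{j+1}=\sum_{|I|=j}\Big(W-\sum_{i\in I}a_i\Big)\prod_{i\in I}a_i=We_j-\sum_ia_i^2e^{(i)}_{j-1}.
$$
For $j<c$ the first form gives
$$
1-c\beta\le\frac{(j+1)e_{j+1}}{We_j}\le1 .
$$
Hence $e_{c-j}/e_c\le(2c/W)^j$. With $s=c-1$ this proves (10).

The same bounds give
$$
e^{(i)}_{j-1}=e_{j-1}-a_ie^{(i)}_{j-2}=\frac{je_j}{W}\,(1+O(c\beta)).
$$
The second form of the identity now yields
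$$
\frac{(j+1)e_{j+1}}{We_j}=1-j\,\frac{W(2s)}{W^2}+O(c^2\beta^2).
$$
We multiply over $j<c$, and use (7) and $c^3\beta^2=O(R^2/c)$. This gives
$$
\log\sum_{|S|=c}e^{-sX_S}=c\log\frac M{s-\gamma+1}+c\,h(s)-\log c!-\frac{c^2s}{4M}+o(1). \tag{A.1}
$$
Taking $s=c-1$ proves (9).

To prove (13), let $\omega=\pm\sqrt c$ and treat the three terms of $D$ in turn. Comparing (A.1) at $s=c-1-\omega$ and at $s=c-1$ gives
$$
\log\langle e^{\omega X_S}\rangle_\mu=c\log\frac{c-\gamma}{c-\gamma-\omega}+O(\tau\sqrt c+R/\sqrt c)+o(1)=\omega+O(1).
$$
Hoeffding's lemma gives $\langle e^{\omega(T/c-1/2)}\rangle\le e^{1/8}$.

Finally, the average of $e^{\omega V}$ over the marks is at most $\prod_{u\in S}(1+\phi_u)$, where $\phi_u=\cosh(\sqrt c\,x_u/2)-1$. Note that $\phi_ie^{-(c-1)x_i}=O(c^{-1}e^{-2cx_i/3})$. Expanding the product and using (10), we get
$$
\langle e^{\omega V}\rangle_\mu\le\exp\Big(\frac{2c}{W(c-1)}\sum_i\phi_ie^{-(c-1)x_i}\Big)=O(1).
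$$
Hölder's inequality combines the three bounds into (13).

## Appendix B. Existence of the limit in the Molloy–Reed ensemble

Cliques are independent sets of the graph of missing links. We apply to this graph the interpolation method of Bayati, Gamarnik and Tetali [11], which Salez [12] extended to prescribed degrees.

Let $\varrho(dw)=w^{\gamma-2}dw$ on $[w_0,w_1]$. For real $n>0$, take the points of a Poisson process of intensity $n\varrho$ as nodes. Place a Poisson number of edges of mean $ww'/n$ on each pair, and a Poisson number of loops of mean $w^2/2n$ on each node. A node with a loop belongs to no independent set. Let $\alpha(n)$ be the mean independence number.

Write $n=n_1+n_2$ and split the nodes into independent processes of intensities $n_1\varrho$ and $n_2\varrho$. For $t\in[0,1]$, let the edge means be $t$ times those of the model with parameter $n$, plus $1-t$ times those of the disjoint union of the models with parameters $n_1$ and $n_2$.

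Adding an edge or loop lowers the independence number, by one, exactly when its endpoints lie in every maximum independent set. Let $F_1$ and $F_2$ be the total weights of such nodes in the two groups. The derivative in $t$ of the mean independence number is
$$
\frac12\Big\langle\frac{F_1^2}{n_1}+\frac{F_2^2}{n_2}-\frac{(F_1+F_2)^2}{n_1+n_2}\Big\rangle\ge0 .
$$
Thus $\alpha(n_1+n_2)\ge\alpha(n_1)+\alpha(n_2)$. Since $0<\alpha(n)\le n\varrho([w_0,w_1])$, Fekete's lemma gives
$$
\frac{\alpha(n)}n\to g_\gamma(w_0,w_1):=\sup_{n>0}\frac{\alpha(n)}n\in(0,\infty).
$$

Now take any weights in $[0,w_1]$ whose counting measure, divided by $n$, tends to $\varrho$. Place independent edges with probabilities $(1+o(1))w_iw_j/n$. Whp, all but $o(n)$ nodes can be matched to nodes of the Poisson model with weights differing by $o(1)$. The edges between matched nodes can then be coupled so that on average $o(n)$ of them differ.

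Each node or edge changes the independence number by at most one, so its mean is $(g_\gamma(w_0,w_1)+o(1))n$. The Efron–Stein inequality over the edges bounds its variance by $O(n)$. This proves the convergence in probability used in Section 2.
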